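\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\bf\large A short proof of the occupation time fluctuation limits\\
for particle systems with quasi-homogeneous initial states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bojdecki, Gorostiza and Talarczyk found the occupation time fluctuation limits of systems of $\alpha$-stable particles in $\R$ started from a quasi-homogeneous configuration. There are six regimes, three without branching and three with critical binary branching, and the original proof uses different estimates in different regimes. We give one short argument for all six. A single inequality controls all the moments that are needed, and a single smoothing estimate removes the initial positions of the particles. The covariance is then read off from the growth of one function of a real variable. The argument also lowers the moment assumption on the initial state from three moments to two, as those authors had expected to be possible.
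\end{abstract}

\section{Introduction}

Consider particles in $\R$ that start from a random point measure $\nu$, perform independent symmetric $\alpha$-stable motions, $0<\alpha\le2$, and possibly undergo critical binary branching. Let $N_t$ be the counting measure of their positions at time $t$. The occupation time fluctuation process is
\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_r-EN_r)\,dr,\qquad t\ge0,
\end{equation}
and the problem is to find the norming $F_T$ and the limit of $X_T$ in $\cS'(\R)$ as $T\to\infty$.

For homogeneous Poisson $\nu$ this was done at a fixed time, for general motions, by Dawson, Gorostiza and Wakolbinger \cite{DGW}, and for the whole process by Bojdecki, Gorostiza and Talarczyk \cite{BGT1,BGT2}. Mi\l o\'s \cite{Mi} treated other infinitely divisible initial states, and Birkner and Z\"ahle \cite{BZ} treated branching random walks. In \cite{BGT}, Bojdecki, Gorostiza and Talarczyk dispensed with infinite divisibility. They assumed that the configurations in the intervals $[j,j+1)$ are independent, and that their sizes have a common law with a finite third moment. Their main result, Theorems 2.2 and 2.4 of \cite{BGT}, gives three types of limit:

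a long-range dependent Gaussian process times Lebesgue measure, for $\alpha>1$ without branching and for $1/2<\alpha<1$ with branching;

a Brownian motion times Lebesgue measure, for $\alpha=1$ and $\alpha=1/2$, respectively;

an $\cS'(\R)$-valued Wiener process, for $\alpha<1$ and $\alpha<1/2$, respectively.

The proof in \cite{BGT} applies Lyapunov's theorem to the contributions of the unit intervals; the same scheme is used for a related problem in \cite{BT}. The covariances are multiple integrals containing the initial positions, and their limits are computed regime by regime. With branching, the third moment leads to four further integrals, which are estimated separately in three ranges of $\alpha$.

The purpose of this paper is to give a simpler proof. From \cite{BGT} we keep the use of the central limit theorem over unit intervals, and the domination of shifted test functions by $C/(1+x^2)$. The case-by-case work is replaced by three observations.

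(i) By symmetry of the semigroup, passing from one integrated moment of the occupation time to the next costs at most a factor $CF_T^2/T$. This is inequality (\ref{key}), and it gives the Lindeberg condition in every regime.

(ii) The initial positions can be removed from the variance once, before any limit is computed, using only that $\|p_t'\|_1\to0$ for the stable density $p_t$.

(iii) What remains is expressed exactly through the second primitive of a scalar function with a power tail. The three types of limit correspond to the three possible behaviors of $\int_1^Tu^{-\gamma}du$.

The truncated potential operator and its square, which appear in (i), were shown in \cite{DGW} to govern the norming for Poisson systems. The function in (iii) is the equilibrium space-time covariance found in \cite[Section 2.3]{DGW}. The splitting of the variance into a part due to the dynamics and a part due to the initial state is also familiar in the physics literature, see \cite{BMR}. No result of these papers is used in our proofs.

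We use the following notation.

$\lambda$: Lebesgue measure; $\|\cdot\|_p$: the norm of $L^p(\R)$.

$\cS(\R)$, $\cS'(\R)$: the Schwartz space and its dual.

$\la\mu,\varphi\ra$: a measure or distribution $\mu$ applied to $\varphi$; for functions, $\la\varphi,\psi\ra=\int\varphi\psi\,d\lambda$.

$X_T\Rightarrow_fX$: convergence of finite-dimensional distributions, i.e., convergence in law of all vectors $(\la X_T(t_k),\varphi_k\ra)_{k\le q}$, with $t_k\ge0$ and $\varphi_k\in\cS(\R)$.

$p_t$: the density with Fourier transform $e^{-t|z|^\alpha}$; $\cT_t\varphi=p_t*\varphi$; $G=\int_0^\infty\cT_t\,dt$ for $\alpha<1$.

$C$: a constant independent of $T$, which may change from line to line.

The model and the theorems are stated in Section 2, numbered as in \cite{BGT}, and the proofs are given in Section 3.

\section{Results}

Let $\theta$ be a random variable with values in $\{0,1,2,\dots\}$ and $E\theta^2<\infty$. We write $\nu\in\cM$ if
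\[
\nu=\sum_{j\in\Z}\sum_{i=1}^{\theta_j}\delta_{\kappa_{j,i}},\qquad \kappa_{j,i}\in[j,j+1),
\]
where the collections $(\theta_j;\kappa_{j,1},\dots,\kappa_{j,\theta_j})$, $j\in\Z$, are independent and each $\theta_j$ is distributed as $\theta$. The positions inside an interval may depend on each other and on $\theta_j$, and their law may vary with $j$.

\begin{remark}
{\rm The class $\cM$ contains the homogeneous Poisson measures, the lattice $\sum_j\delta_j$, and all the measures of \cite{BGT}, where $E\theta^3<\infty$ is required.}
\end{remark}

Given $\nu\in\cM$, the particles evolve independently and move with semigroup $\cT_t$. At rate $V\ge0$ a particle is replaced, at its current site, by no particle or by two, with equal probabilities. The system without branching is the case $V=0$.

For $1/2\le H<1$, let $\zeta^H$ and $\vartheta^H$ be independent centered Gaussian processes with covariances
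\begin{align*}
C^H(s,t)&=s^{2H}+t^{2H}-\tfrac12\big((s+t)^{2H}+|s-t|^{2H}\big),\\
Q^H(s,t)&=\tfrac12\big((s+t)^{2H}-s^{2H}-t^{2H}\big),
\end{align*}
respectively. The process $\zeta^H$ is sub-fractional Brownian motion. Note that $Q^{1/2}=0$ and $C^{1/2}(s,t)=s\wedge t$, so $\beta=\zeta^{1/2}$ is a standard Brownian motion.

\begin{theorem}\label{A}
Let $\nu\in\cM$ and $V=0$.

(a) If $\alpha>1$, $H=1-1/(2\alpha)$ and $F_T=T^H$, then
\[
X_T\Rightarrow_fK_1\lambda\big(\sqrt{E\theta}\,\zeta^H+\sqrt{\Var\theta}\,\vartheta^H\big),\qquad
K_1^2=\frac{\Gamma(2-2H)}{\pi\alpha H(2H-1)}.
\]

(b) If $\alpha=1$ and $F_T=\sqrt{T\log T}$, then $X_T\Rightarrow_fK_2\lambda\beta$, where $K_2^2=2E\theta/\pi$.

(c) If $\alpha<1$ and $F_T=\sqrt T$, then $X_T\Rightarrow_fX$, the $\cS'(\R)$-valued Wiener process with
\[
E\la X(s),\varphi\ra\la X(t),\psi\ra=2E\theta\,(s\wedge t)\la\varphi,G\psi\ra.
\]
\end{theorem}

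\begin{remark}
{\rm In the preprint \cite{BGT}, $K_1^2$ is printed with an additional factor $2$ in the denominator. This is a misprint. For the standard Poisson measure and $s=t=1$, formula (3.20) of that paper gives $K_1^2=p_1(0)\int_0^1\!\int_0^1|r-r'|^{-1/\alpha}dr'dr$, which is the value above.}
\end{remark}

\begin{theorem}\label{B}
Let $\nu\in\cM$ and $V>0$.

(a) If $1/2<\alpha<1$, $H=(3-1/\alpha)/2$ and $F_T=T^H$, then
\[
X_T\Rightarrow_fK_3\lambda\zeta^H,\qquad K_3^2=\frac{V E\theta\,\Gamma(2-2H)}{2\pi\alpha H(2H-1)}.
\]

(b) If $\alpha=1/2$ and $F_T=\sqrt{T\log T}$, then $X_T\Rightarrow_fK_4\lambda\beta$, where $K_4^2=2VE\theta/\pi$.

(c) If $\alpha<1/2$ and $F_T=\sqrt T$, then $X_T\Rightarrow_fX$, the $\cS'(\R)$-valued Wiener process with
\[
E\la X(s),\varphi\ra\la X(t),\psi\ra=E\theta\,(s\wedge t)\big(2\la\varphi,G\psi\ra+V\la G\varphi,G\psi\ra\big).
\]
\end{theorem}

\begin{remark}
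{\rm The sufficiency of $E\theta^2<\infty$ was suggested in \cite[Section 2]{BGT}. In Theorem \ref{A}(a) this condition is needed for the limit to be defined.}
\end{remark}

Functional convergence in parts (a) takes only a few more lines. It is proved in \cite{BGT} for one uniformly placed particle per interval, and the general case is indicated there in a remark.

\begin{proposition}\label{P}
For all $\nu\in\cM$ and $\tau>0$, the convergences in Theorems \ref{A}(a) and \ref{B}(a) hold in law in $C([0,\tau],\cS'(\R))$.
\end{proposition}

\section{Proofs}

\subsection{Facts about the stable semigroup}

We have $p_t(x)=t^{-1/\alpha}p_1(t^{-1/\alpha}x)$, where $p_1$ is smooth, even and decreasing on $\R_+$, and $p_1(0)=\Gamma(1/\alpha)/(\pi\alpha)$. Hence, for bounded integrable $\varphi$ and $\psi$,
\begin{equation}\label{decay}
\|\cT_t\varphi\|_\infty\le C(\varphi)(1+t)^{-1/\alpha},\qquad
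\lim_{t\to\infty}t^{1/\alpha}\la\varphi,\cT_t\psi\ra=p_1(0)\la\lambda,\varphi\ra\la\lambda,\psi\ra.
\end{equation}
The operators $\cT_t$ are positive and symmetric, and they preserve integrals with respect to $\lambda$.

Write $g\prec b$ if $|g(x+y)|\le b(x)$ for all $x\in\R$ and $|y|\le1$. For continuous $g$ put
\[
\omega(g)=\int_\R\sup_{|y|\le1}|g(x+y)-g(x)|\,dx.
\]
If $g$ is bounded and measurable and $g\prec b$, then
\begin{equation}\label{smooth}
\omega(\cT_tg)\le\min\{2,4p_t(0)\}\,\|b\|_1,\qquad t>0.
\end{equation}
The first bound holds because $\cT_tg\prec\cT_tb$. For the second, $\omega(p_t*g)\le\omega(p_t)\|g\|_1$, and
\[
\omega(p_t)\le\int_\R\int_{x-1}^{x+1}|p_t'(z)|\,dz\,dx=2\|p_t'\|_1=4p_t(0).
\]

\subsection{Scheme of the proof}

Let $\gamma=1/\alpha$ if $V=0$, and $\gamma=1/\alpha-1$ if $V>0$. Then $\gamma>0$, and in both theorems parts (a), (b), (c) are the cases $\gamma<1$, $\gamma=1$, $\gamma>1$. Put $a_T=T^{1-\gamma}$, $\log T$, $1$, respectively, and $H=\max\{1-\gamma/2,1/2\}$. Throughout, $T\ge2$. In all cases
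\begin{equation}\label{norm}
F_T^2=Ta_T,\qquad a_T/F_T\to0.
\end{equation}

Fix $\tau>0$, $t_1,\dots,t_q\in[0,\tau]$ and $\varphi_1,\dots,\varphi_q\in\cS(\R)$, and define
\begin{equation}\label{f}
f_r=\sum_{k=1}^q\varphi_k\one_{[0,Tt_k]}(r),\qquad S=\int_0^\infty\la N_r,f_r\ra\,dr=\sum_{j\in\Z}S_j,
\end{equation}
where $S_j$ is the contribution of the particles initially in $[j,j+1)$ and of their descendants. The $S_j$ are independent, and $\sum_k\la X_T(t_k),\varphi_k\ra=(S-ES)/F_T$. With $X$ denoting the asserted limit, we shall prove that
\begin{gather}
F_T^{-2}\sum_jE\big[(S_j-ES_j)^2;\,|S_j-ES_j|>2\varepsilon F_T\big]\to0,\qquad0<\varepsilon<1,\label{lind}\\
F_T^{-2}\Var S\to\Var\sum_k\la X(t_k),\varphi_k\ra.\label{var}
\end{gather}
By the Lindeberg--Feller theorem, $(S-ES)/F_T$ then converges to the centered normal law with the variance in (\ref{var}), which may be zero. (To have finite rows, discard for each $T$ a tail of the series with variance at most $1$.) Both theorems follow by the Cram\'er--Wold device.

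\subsection{Moments for a single ancestor}

Let $N^x$ be the system started from one particle at $x$. Its mean size is $1$ at all times and the genealogy is independent of the motion, so $E\la N^x_r,g\ra=\cT_rg(x)$. For $u\ge0$ put
\[
Y^x_u=\int_u^\infty\la N^x_{r-u},f_r\ra\,dr,\qquad m_{n,u}(x)=E(Y^x_u)^n,\qquad m_n=m_{n,0}.
\]
The following recursion is standard (see \cite{GHK} for general versions). We include a proof.

\begin{lemma}\label{rec}
Let $f_r(x)$ be any bounded measurable function that vanishes for $r>\tau T$. Then
\[
m_{n,u}=\int_u^\infty\cT_{r-u}\,g_{n,r}\,dr,\qquad n=1,2,3,
\]
where $g_{1,r}=f_r$, \ $g_{2,r}=(2f_r+Vm_{1,r})m_{1,r}$ \ and \ $g_{3,r}=3(f_r+Vm_{1,r})m_{2,r}$.
\end{lemma}

\noindent{\bf Proof.} By a time shift we may take $u=0$. The number of particles born by time $\tau T$ has all moments, by comparison with a Yule process. So the $m_{n,r}$ are bounded and all the variables below are integrable.

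For a particle $i$ alive at time $r$, at position $x_i(r)$, let $Z_i(r)$ be the part of $Y^x_0$ collected after time $r$ by $i$ and its descendants. The function $W(r)=\sum_iZ_i(r)^n$ goes from $W(0)=(Y^x_0)^n$ to $W(\tau T)=0$. Between branching times it is absolutely continuous, with
\[
-W'(r)=\sum_inf_r(x_i(r))Z_i(r)^{n-1}.
\]
When a particle dies without offspring its $Z_i$ is zero, so $W$ does not jump. When it splits into two particles with contributions $Z'$ and $Z''$, the jump of $-W$ is $(Z'+Z'')^n-(Z')^n-(Z'')^n$.

Given the history up to a fixed time or a splitting time $r$, the $Z_i(r)$ are independent, with moments $m_{k,r}(x_i(r))$. Each particle splits at rate $V/2$. Taking expectations therefore gives
\[
m_n(x)=E\int_0^{\tau T}\Big\la N^x_r,\;nf_rm_{n-1,r}+\frac V2\sum_{k=1}^{n-1}\binom nkm_{k,r}m_{n-k,r}\Big\ra\,dr,
\]
where $m_{0,r}=1$. For $n\le3$ this is the assertion. \hfill$\Box$

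\medskip
Return to $f$ given by (\ref{f}). Choose $\phi(x)=C/(1+x^2)$ with $\sum_k|\varphi_k|\prec\phi$, and let
\[
M_n(x)=E\Big(\int_0^{\tau T}\la N^x_r,\phi\ra\,dr\Big)^n.
\]
Since $N^{x+y}$ has the law of $N^x$ translated by $y$,
\begin{equation}\label{dom}
E|Y^{x+y}_u|^n\le M_n(x),\qquad |y|\le1,\ u\ge0.
\end{equation}
The next lemma contains all the moment estimates needed for the two theorems.

\begin{lemma}\label{est}
For $n=1,2,3$,
\[
\|M_1\|_\infty\le Ca_T,\qquad\|M_n\|_1\le CTa_T^{n-1},\qquad\omega(m_n)=o(Ta_T^{n-1}).
\]
\end{lemma}

\noindent{\bf Proof.} Let $U=\int_0^{\tau T}\cT_r\,dr$, so that $M_1=U\phi$, and let $h=\phi+VM_1$. By (\ref{decay}),
\[
M_1\le Uh=U\phi+VU^2\phi\le\int_0^{2\tau T}(1+Vr)\cT_r\phi\,dr\le C\int_0^{2\tau T}(1+r)^{-\gamma}dr\le Ca_T.
\]
Put $b_1=\phi$ and $b_n=nhM_{n-1}$ for $n=2,3$. By (\ref{dom}), $g_{n,r}\prec b_n$ for all $r$. If $f_r$ is replaced by $\phi\one_{[0,\tau T]}(r)$, the corresponding functions $g_{n,r}$ are also at most $b_n$, so Lemma \ref{rec} gives $M_n\le Ub_n$. Since $U$ is symmetric, for $n=1,2$ we get
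\begin{equation}\label{key}
\frac{\|b_{n+1}\|_1}{n+1}=\la h,M_n\ra\le\la h,Ub_n\ra=\la Uh,b_n\ra\le Ca_T\|b_n\|_1.
\end{equation}
Thus $\|b_n\|_1\le Ca_T^{n-1}$, and the second assertion follows from $\|M_n\|_1\le\|Ub_n\|_1=\tau T\|b_n\|_1$. Finally, by Lemma \ref{rec}, (\ref{smooth}) and $p_r(0)\to0$,
\[
\omega(m_n)\le\int_0^{\tau T}\omega(\cT_rg_{n,r})\,dr\le\|b_n\|_1\int_0^{\tau T}\min\{2,4p_r(0)\}\,dr=o(Ta_T^{n-1}).\tag*{$\Box$}
\]

\subsection{Proof of Theorems \ref{A} and \ref{B}}

{\it Step 1. The Lindeberg condition.} Given $\nu$, the variable $S_j$ is a sum of $\theta_j$ independent terms, distributed as $Y_0^x$ with $x=\kappa_{j,i}$. By Minkowski's inequality and (\ref{dom}), $E(|S_j|^n\mid\nu)\le\theta_j^nM_n(x)$ for every $x\in[j,j+1)$. Hence
\begin{equation}\label{cell}
E(|S_j|^n\mid\nu)\le\theta_j^n\int_j^{j+1}M_n(x)\,dx.
\end{equation}
In particular $\sum_jE|S_j|$ and $\sum_jES_j^2$ are finite, so $S$ is well defined and $\Var S=\sum_j\Var S_j$.

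Let $\Phi(z)=\min\{z^2,|z|^3\}$. A sum of minima is at most the minimum of the sums, so (\ref{cell}), Lemma \ref{est} and (\ref{norm}) give
\[
\sum_jE\Phi\Big(\frac{S_j}{F_T}\Big)\le E\min\Big\{\theta^2\frac{\|M_2\|_1}{F_T^2},\,\theta^3\frac{\|M_3\|_1}{F_T^3}\Big\}\le CE\min\Big\{\theta^2,\,\theta^3\frac{a_T}{F_T}\Big\}\to0,
\]
by dominated convergence. Moreover, $\sup_j|ES_j|\le E\theta\|M_1\|_\infty\le\varepsilon F_T$ for large $T$. On the event in (\ref{lind}) we then have $|S_j|>\varepsilon F_T\ge|ES_j|$, and so
\[
(S_j-ES_j)^2/F_T^2\le4S_j^2/F_T^2\le4\varepsilon^{-1}\Phi(S_j/F_T).
\]
This proves (\ref{lind}).

\medskip\noindent
{\it Step 2. Removing the initial positions.} Conditioning on $\nu$ gives
\[
\Var S_j=E\sum_im_2(\kappa_{j,i})+E\sum_{i\ne l}m_1(\kappa_{j,i})m_1(\kappa_{j,l})-\Big(E\sum_im_1(\kappa_{j,i})\Big)^2.
\]
Replace every $\kappa_{j,i}$ by one point $x\in[j,j+1)$. The right side becomes $E\theta\,m_2(x)+(\Var\theta-E\theta)m_1(x)^2$, and it changes by at most
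\[
E\theta\sup_{|y|\le1}|m_2(x+y)-m_2(x)|+4E\theta^2\,\|M_1\|_\infty\sup_{|y|\le1}|m_1(x+y)-m_1(x)|.
\]
Integrate over $x\in[j,j+1)$ and sum over $j$. By Lemma \ref{est}, the total error is at most $C(\omega(m_2)+a_T\omega(m_1))=o(F_T^2)$. Therefore
\begin{equation}\label{split}
\Var S=E\theta\,\la\lambda,m_2-m_1^2\ra+\Var\theta\,\la\lambda,m_1^2\ra+o(F_T^2).
\end{equation}

\medskip\noindent
{\it Step 3. Reduction to a function of one variable.} By Lemma \ref{rec} and the symmetry of $\cT_t$,
\begin{align}
\la\lambda,m_1^2\ra&=\int_0^\infty\!\!\int_0^\infty\la f_r,\cT_{r+r'}f_{r'}\ra\,dr'dr,\notag\\
\la\lambda,m_2\ra&=\int_0^\infty\big(2\la f_u,m_{1,u}\ra+V\la m_{1,u},m_{1,u}\ra\big)\,du\notag\\
&=\int_0^\infty\!\!\int_0^\infty\Big(\la f_r,\cT_{|r-r'|}f_{r'}\ra+\frac V2\int_{|r-r'|}^{r+r'}\la f_r,\cT_vf_{r'}\ra\,dv\Big)\,dr'dr.\label{second}
\end{align}
In the last line we substituted $v=r+r'-2u$, where $0\le u\le r\wedge r'$. For bounded integrable $\varphi$ and $\psi$ define
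\[
c(u)=\la\varphi,\cT_u\psi\ra,\qquad R(u)=c(u)+\frac V2\int_u^\infty c(v)\,dv.
\]
The integral is omitted if $V=0$; if $V>0$ it converges, because then $\alpha<1$. Now insert (\ref{f}) into (\ref{split}). Up to $o(F_T^2)$, $\Var S$ is the sum over all pairs $(s,\varphi)=(t_k,\varphi_k)$ and $(t,\psi)=(t_l,\varphi_l)$ of $E\theta\,I_T+\Var\theta\,J_T$, where
\[
I_T=\int_0^{Ts}\!\!\int_0^{Tt}\big(R(|r-r'|)-R(r+r')\big)\,dr'dr,\qquad J_T=\int_0^{Ts}\!\!\int_0^{Tt}c(r+r')\,dr'dr.
\]
With $A(t)=\int_0^t\int_0^rR(u)\,du\,dr$, direct integration gives
\begin{equation}\label{prim}
\begin{aligned}
\int_0^s\!\!\int_0^tR(|r-r'|)\,dr'dr&=A(s)+A(t)-A(|s-t|),\\
\int_0^s\!\!\int_0^tR(r+r')\,dr'dr&=A(s+t)-A(s)-A(t).
\end{aligned}
\end{equation}

\medskip\noindent
{\it Step 4. The limit.} The function $R$ is bounded. By (\ref{decay}), together with $\Gamma(1/\alpha)=\gamma\Gamma(\gamma)$ when $V>0$,
\begin{equation}\label{tail}
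\lim_{u\to\infty}u^\gamma R(u)=L:=\frac{\Gamma(\gamma)}{\pi\alpha}\la\lambda,\varphi\ra\la\lambda,\psi\ra\times
\begin{cases}1,&V=0,\\ V/2,&V>0.\end{cases}
\end{equation}
Integrating twice, we obtain for every $t\ge0$
\[
\frac{2A(Tt)}{F_T^2}\to Bt^{2H},\qquad\text{where}\quad
B=\begin{cases}L/(H(2H-1)),&\gamma<1,\\[2pt] 2L,&\gamma=1,\\[2pt] 2\int_0^\infty R(u)\,du,&\gamma>1.\end{cases}
\]
By (\ref{prim}), $I_T/F_T^2\to B\,C^H(s,t)$. If $V=0$, then $c=R$, and so $J_T/F_T^2\to B\,Q^H(s,t)$. As $Q^{1/2}=0$, this shows in particular that $J_T=o(T)$ whenever $\alpha<1$. Since $J_T$ does not depend on $V$, it follows that $J_T=o(F_T^2)$ if $V>0$. Altogether,
\begin{equation}\label{lim}
F_T^{-2}\big(E\theta\,I_T+\Var\theta\,J_T\big)\to B\big(E\theta\,C^H(s,t)+\one_{\{V=0\}}\Var\theta\,Q^H(s,t)\big).
\end{equation}

It remains to compare (\ref{lim}) with the statements. In parts (a) we have $\gamma=2-2H$, and (\ref{tail}) gives the constants $K_1$ and $K_3$. In parts (b) and (c) the right side of (\ref{lim}) is $B\,E\theta\,(s\wedge t)$. For $\gamma=1$, (\ref{tail}) gives $K_2$ (with $\alpha=1$) and $K_4$ (with $\alpha=1/2$). For $\gamma>1$, Fubini's theorem gives
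\[
B=\int_0^\infty(2+Vu)c(u)\,du=2\la\varphi,G\psi\ra+V\la G\varphi,G\psi\ra,
\]
the last term being absent if $V=0$. In every case the limit in (\ref{lim}) is $E\la X(s),\varphi\ra\la X(t),\psi\ra$. This proves (\ref{var}), and with it both theorems. \hfill$\Box$

\subsection{Proof of Proposition \ref{P}}

The paths of $X_T$ lie in $C([0,\tau],\cS'(\R))$, because $\int_0^{\tau T}\la N_r,\phi\ra\,dr$ has finite mean. By Mitoma's theorem \cite{M}, a sequence of such processes converges in law if its finite-dimensional distributions converge and its evaluations at each $\varphi\in\cS(\R)$ are tight in $C([0,\tau],\R)$.

Let $\gamma<1$, $\varphi\prec\phi$ and $0\le s<t\le\tau$, and let $R$ correspond to the pair $(\phi,\phi)$. Then $0\le R(u)\le Cu^{-\gamma}$. The argument for (\ref{cell}), followed by (\ref{second}) with $f_r=\phi\one_{(Ts,Tt]}(r)$, gives
\begin{align*}
E\la X_T(t)-X_T(s),\varphi\ra^2&\le\frac{E\theta^2}{F_T^2}\int_\R E\Big(\int_{Ts}^{Tt}\la N^x_r,\phi\ra\,dr\Big)^2dx\\
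&\le\frac{E\theta^2}{F_T^2}\int_{Ts}^{Tt}\!\!\int_{Ts}^{Tt}R(|r-r'|)\,dr'dr\le C(t-s)^{2-\gamma}.
\end{align*}
Since $2-\gamma>1$ and $X_T(0)=0$, Kolmogorov's criterion \cite[Theorem 12.3]{Bi} gives the required tightness. \hfill$\Box$

\end{document}
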